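\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{thmA}{Theorem A}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\renewcommand{\qedsymbol}{$\blacksquare$}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Aut}{Aut}

\begin{document}

\noindent\textbf{\Large A short proof of the Heyde theorem on compact\\ totally disconnected Abelian groups}

\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent\textbf{Abstract}

\medskip

\noindent Heyde's theorem derives the normality of independent random variables from the conditional symmetry of one linear form given another. G.~Feldman determined the compact totally disconnected Abelian groups without elements of order 2 on which this remains true for two random variables, with shifts of Haar distributions in place of Gaussian distributions. They are the products of finite $p$-groups, one for each odd prime $p$. We give a short self-contained proof. Sufficiency is obtained by summing a functional equation over a finite subgroup of the character group. Necessity follows from a single counterexample, built from a surjective locally nilpotent endomorphism. We assume neither the Heyde theorem for finite groups nor any structure theorem for infinite $p$-groups.

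\bigskip

\noindent\textbf{Keywords} Heyde theorem $\cdot$ Compact totally disconnected Abelian group $\cdot$ Haar distribution $\cdot$ Functional equation

\medskip

\noindent\textbf{Mathematics Subject Classification} Primary 60B15 Secondary 43A35 $\cdot$ 62E10

\section{Introduction}

Let $\xi$ and $\eta$ be random variables with values in a topological Abelian group. To say that the conditional distribution of $\eta$ given $\xi$ is symmetric is to say that the pairs $(\xi,\eta)$ and $(\xi,-\eta)$ have the same distribution. C.C.~Heyde \cite{He} discovered that, for linear forms of independent real random variables, this property can take the place of independence in the Skitovich--Darmois characterization of the Gaussian distribution. For two variables, after a normalization of the coefficients, his result reads as follows.

\begin{thmA}
Suppose that $\xi_1$, $\xi_2$ are independent real random variables and $a\ne 0,-1$. If $\xi_1+a\xi_2$ has a symmetric conditional distribution given $\xi_1+\xi_2$, then $\xi_1$ and $\xi_2$ are Gaussian.
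\end{thmA}

Analogues of Theorem A are known for finite groups \cite{Fin,MyF}, for discrete groups \cite{Dis}, and for many other locally compact Abelian groups; see the monographs \cite{Book1,Book2}. In \cite[Theorem 2.1]{Main} Feldman classified the compact totally disconnected Abelian groups on which the analogue is true. The later papers \cite{New1,New2} deal with special groups of this kind, or with nonvanishing characteristic functions.

The proof in \cite{Main} is the only proof of the classification known to us. Its sufficiency part rests on the Heyde theorem for finite groups \cite{Fin}. Its necessity part rests on a structure theorem \cite[Lemma 13.24]{Book1} and on two separate counterexamples, one for the $p$-adic integers \cite[Theorem 2]{Pad} and one for infinite products of cyclic groups. In \S 2 we prove the classification from the elementary facts of duality theory alone. The finite case becomes a summation followed by a count, the two counterexamples become one, and the required direct summand is found by a diagonal argument. Remark \ref{r1} lists the ideas taken from earlier work.

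We use the notation of \cite{Main}; for the duality theory see \cite[\S\S 23, 24]{HR}. As in \cite{Main}, all groups are second countable. Throughout, $X$ is a compact Abelian group and $Y$ is its character group, which is discrete and countable. We write $(x,y)$ for the value of $y\in Y$ at $x\in X$, and $A(X,H)$, $A(Y,K)$ for the annihilators of subgroups $H\subset Y$, $K\subset X$. The symbol $I$ stands for the identity map, $\Aut(X)$ for the group of topological automorphisms, and $|S|$ for the number of elements of a finite set $S$.

The adjoint $\tilde\delta$ of a continuous endomorphism $\delta$ of $X$ is given by $(\delta x,y)=(x,\tilde\delta y)$. Every automorphism of $Y$ is the adjoint of an element of $\Aut(X)$, and $\delta$ is injective exactly when $\tilde\delta$ is surjective. In particular, $X$ has no elements of order 2 exactly when $2Y=Y$. If $X$ is totally disconnected, then $Y$ is a torsion group. In this case $Y$ is the direct sum of its $p$-components $Y_p$, and $X$ is the direct product of their character groups. An endomorphism $\theta$ of an Abelian group is \emph{locally nilpotent} if every element is sent to zero by some power of $\theta$.

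For a distribution $\mu$ on $X$ let $\hat\mu(y)=\int_X(x,y)\,d\mu(x)$ be its characteristic function. Let $E_x$ be the unit mass at $x$, let $m_K$ be the Haar distribution of a compact subgroup $K$, and let $I(X)$ be the set of all distributions $m_K*E_x$. The function $\hat m_K$ is the indicator of $A(Y,K)$. So $|\hat\mu|$ takes only the values 0 and 1 when $\mu\in I(X)$.

We also need the well-known converse. The equality $|\hat\mu(y)|=1$ holds exactly when $(x,y)=\hat\mu(y)$ for $\mu$-almost all $x$. Hence $H=\{y:|\hat\mu(y)|=1\}$ is a subgroup, and $\hat\mu$ is a character of $H$. This character extends to $Y$, so it has the form $y\mapsto(x_0,y)$ with $x_0\in X$. Therefore
\begin{equation}\label{idem}
\hat\mu=0\ \text{ outside } H\quad\Longrightarrow\quad \mu=m_{A(X,H)}*E_{x_0}.
\end{equation}

\section{The Heyde theorem for compact totally disconnected groups}

Let $\xi_1$, $\xi_2$ be independent $X$-valued random variables with distributions $\mu_1$, $\mu_2$. Two linear forms with coefficients in $\Aut(X)$ can be brought to the form
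$$
L_1=\xi_1+\xi_2,\qquad L_2=\xi_1+\alpha\xi_2,\qquad \alpha\in\Aut(X),
$$
by applying automorphisms to the variables and to the second form. The counterpart of the condition $a\ne-1$ in Theorem A is
\begin{equation}\label{ker}
\Ker(I+\alpha)=\{0\},\quad\text{equivalently,}\quad (I+\tilde\alpha)(Y)=Y.
\end{equation}

Here is Feldman's theorem. We include in it the additional information that is obtained in the course of its proof in \cite{Main}.

\begin{theorem}\label{th}
For a compact totally disconnected Abelian group $X$ without elements of order $2$, the following are equivalent.

$(i)$ For every $\alpha\in\Aut(X)$ satisfying \eqref{ker} and all independent $\xi_1$, $\xi_2$, the symmetry of the conditional distribution of $L_2$ given $L_1$ implies that $\mu_1,\mu_2\in I(X)$.

$(ii)$ $X$ is topologically isomorphic to a product $\prod_{p>2}X_p$, taken over the odd primes, in which every $X_p$ is a finite $p$-group (possibly zero).

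If $(ii)$ holds, the distributions in $(i)$ have the form $\mu_j=m_K*E_{x_j}$ with the same compact subgroup $K$, and $\alpha(K)=K$. If $(ii)$ fails, then $(i)$ has a counterexample with $\mu_1=\mu_2$.
\end{theorem}

The proof uses four lemmas. The first is the standard passage to characteristic functions.

\begin{lemma}\label{le1}
Put $\beta=\tilde\alpha$. The symmetry of the conditional distribution of $L_2$ given $L_1$ is equivalent to the equation
\begin{equation}\label{eq}
\hat\mu_1(u+v)\hat\mu_2(u+\beta v)=\hat\mu_1(u-v)\hat\mu_2(u-\beta v),\qquad u,v\in Y.
\end{equation}
\end{lemma}

\begin{proof}
By independence, the two sides are the characteristic functions of the pairs $(L_1,L_2)$ and $(L_1,-L_2)$.
\end{proof}

The next lemma is the heart of the sufficiency part.

\begin{lemma}\label{le2}
Let $\beta$ be an automorphism of $Y$, and let $\hat\mu_1$, $\hat\mu_2$ satisfy \eqref{eq}. Let $B\subset Y$ be a finite subgroup of odd order with $\beta(B)=(I+\beta)(B)=B$. Then the restrictions of $|\hat\mu_1|$ and $|\hat\mu_2|$ to $B$ are both equal to the indicator of one subgroup $H\subset B$, and $\beta(H)=H$.
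\end{lemma}

\begin{proof}
Let $\nu$ be a distribution on $X$ and $\delta$ an endomorphism of $B$. The sum $\sum_{v\in B}(x,\delta v)$ equals $|B|$ if $x\in A(X,\delta B)$, and 0 otherwise. Integrating with respect to $\nu$, we get
\begin{equation}\label{avg}
\sum_{v\in B}\hat\nu(\delta v)=|B|\,\nu(A(X,\delta B))\ge |B|\,\nu(A(X,B))=\sum_{v\in B}\hat\nu(v).
\end{equation}

Put $f=|\hat\mu_1|^2$ and $g=|\hat\mu_2|^2$. These are characteristic functions, namely of the differences of two independent copies of $\xi_1$ and of $\xi_2$. They take values in $[0,1]$ and satisfy \eqref{eq}. The substitutions $u=v$ and $u=\beta v$ give
\begin{align}
f(2v)\,g((I+\beta)v)&=g((I-\beta)v),\label{s1}\\
g(2\beta v)\,f((I+\beta)v)&=f((\beta-I)v).\label{s2}
\end{align}
Sum \eqref{s1} over $B$. By \eqref{avg}, and because $I+\beta$ permutes $B$,
$$
\sum_{v\in B}f(2v)\,g((I+\beta)v)\ \ge\ \sum_{v\in B}g(v)\ =\ \sum_{v\in B}g((I+\beta)v).
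$$
No term on the left exceeds the corresponding term on the right, so they are equal term by term. The same argument applies to \eqref{s2}. Thus, for $v\in B$,
\begin{equation}\label{imp}
g((I+\beta)v)\ne0\ \Longrightarrow\ f(2v)=1,\qquad
f((I+\beta)v)\ne0\ \Longrightarrow\ g(2\beta v)=1.
\end{equation}
Put $S_j=\{y\in B:\hat\mu_j(y)\ne0\}$ and $H_j=\{y\in B:|\hat\mu_j(y)|=1\}$. Then $H_j$ is a subgroup contained in $S_j$. Since $I+\beta$, $2I$ and $2\beta$ permute $B$, it follows from \eqref{imp} that
$$
|S_2|\le|H_1|\le|S_1|\le|H_2|\le|S_2|.
$$
Hence $S_j=H_j$ and $|H_1|=|H_2|$.

It remains to compare the two subgroups. As $|B|$ is odd, $2v\in H_j$ is equivalent to $v\in H_j$ for $v\in B$. So the first implication in \eqref{imp} and the equality $|H_1|=|H_2|$ give $(I+\beta)(H_1)=H_2$. If $v\in H_1$, then the left-hand side of \eqref{s1} is 1. Hence both $(I+\beta)v$ and $(I-\beta)v$ lie in $H_2$, and so does their sum $2v$. Thus $H_1\subset H_2$, and $H_1=H_2=:H$. Finally, $(I+\beta)(H)=H$ gives $\beta(H)\subset H$, and equality holds because $H$ is finite.
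\end{proof}

We turn to the counterexample.

\begin{lemma}\label{le3}
Let $X$ have no elements of order $2$. Suppose that $Y=D\oplus F$, where $D\ne\{0\}$ has a surjective locally nilpotent endomorphism $\theta$. Then there are $\alpha\in\Aut(X)$ satisfying \eqref{ker} and a distribution $\mu\notin I(X)$ such that \eqref{eq} holds for $\beta=\tilde\alpha$ and $\mu_1=\mu_2=\mu$.
\end{lemma}

\begin{proof}
The maps $I-\theta$ and $I-2\theta$ are automorphisms of $D$. Their inverses are the geometric series, which terminate at each element. Define an automorphism $\beta=\tilde\alpha$ of $Y$ by
$$
\beta=2\theta-I\ \text{ on } D,\qquad \beta=I\ \text{ on } F.
$$
Then $(I+\beta)(Y)=2\theta(D)\oplus 2F=2Y=Y$, so \eqref{ker} holds.

The subgroup $N=\Ker\theta$ is nonzero, since $\theta$ is locally nilpotent. Put
$$
\mu=\tfrac12\bigl(m_{A(X,F)}+m_{A(X,N\oplus F)}\bigr).
$$
The value $\hat\mu(y)$ depends only on the $D$-component of $y$. It equals $1/2$ on $N\setminus\{0\}$, so $\mu\notin I(X)$, and it vanishes on $D\setminus N$.

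Since $\beta$ preserves $D$ and $F$, it suffices to check \eqref{eq} for $u,v\in D$. Suppose that one of its sides is nonzero. Then both arguments of $\hat\mu$ on that side lie in $N$. Their difference is $\pm(I-\beta)v=\pm2(I-\theta)v$, and therefore $(I-\theta)(2\theta v)=0$. It follows that $2\theta v=0$, that is, $\beta v=-v$. But then both sides are equal to $\hat\mu(u+v)\hat\mu(u-v)$.
\end{proof}

The last lemma supplies $D$ and $\theta$. It holds for every prime $p$. The value $p=2$ is needed, because the group of 2-adic integers has no elements of order 2.

\begin{lemma}\label{le4}
Every countably infinite Abelian $p$-group $P$ has a nonzero direct summand $D$ that admits a surjective locally nilpotent endomorphism.
\end{lemma}

\begin{proof}
1. We first show that an Abelian $p$-group $Q$ with $pQ\ne Q$ has a nonzero cyclic direct summand. Take a nontrivial character $\chi$ of $Q$ that equals 1 on $pQ$. Among the elements with $\chi(e)\ne1$ choose one of least order, say $p^k$. Then $\chi(y)=1$ whenever $p^{k-1}y=0$. So the formula $\psi(p^{k-1}y)=\chi(y)$ defines a character of $p^{k-1}Q$, which we extend to $Q$. We have $\psi(y)^{p^k}=\chi(py)=1$ for all $y$, while $\psi(e)^{p^{k-1}}=\chi(e)\ne1$. Hence $\psi$ maps $\langle e\rangle$ isomorphically onto $\psi(Q)$, and $Q=\langle e\rangle\oplus\Ker\psi$.

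2. Starting with $P_0=P$, split off such summands one at a time:
$$
P_{n-1}=\langle e_n\rangle\oplus P_n .
$$
Each $P_n$ is an infinite direct summand of $P$. If we reach a group with $pP_n=P_n$, we take $D=P_n$ and $\theta=pI$, and the lemma is proved.

3. Otherwise we obtain an infinite sequence $e_n$, of orders $q_n>1$. Let $\chi_n$ be the character of $P$ that equals $\exp(2\pi i/q_n)$ at $e_n$ and equals 1 on $e_1,\dots,e_{n-1}$ and on $P_n$. Then $\chi_n^{q_n}=1$, and $\chi_n(e_m)=1$ for all $m\ne n$. For a fixed $y\in P$ the numbers $\chi_n(y)$ lie in a finite set, since $y$ has finite order. As $P$ is countable, the diagonal process lets us pass to a subsequence along which $\chi_n(y)$ is eventually constant for each $y$. Passing to a further subsequence and renumbering, we may also assume that $q_1\le q_2\le\cdots$. Then $q_n$ divides $q_{n+1}$. Put
$$
d_n=e_{2n},\qquad \psi_n=\chi_{2n}/\chi_{2n-1},\qquad D=\bigoplus_{n\ge1}\langle d_n\rangle .
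$$
Since $\psi_n^{q_{2n}}=1$, we can write $\psi_n(y)=\exp(2\pi i\,c_n(y)/q_{2n})$, where $c_n$ is a homomorphism of $P$ into $\mathbb Z/q_{2n}\mathbb Z$. We have $c_n(d_n)=1$ and $c_n(d_m)=0$ for $m\ne n$. For each $y$, moreover, $c_n(y)=0$ for all large $n$. Hence $y\mapsto\sum_n c_n(y)d_n$ is a projection of $P$ onto $D$, and $D$ is a direct summand.

The order of $d_n$ divides that of $d_{n+1}$. So the formulas $\theta d_1=0$ and $\theta d_{n+1}=d_n$ define an endomorphism of $D$. It is surjective and locally nilpotent.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{th}}]
Necessity. Suppose that $(ii)$ fails. If all the groups $Y_p$ were finite, then $X$ would be a product of finite $p$-groups, and the factor with $p=2$ would be zero because $X$ has no elements of order 2. So some $Y_p$ is infinite. Lemma \ref{le4} gives a direct summand $D$ of $Y_p$, and hence of $Y$, to which Lemma \ref{le3} applies. By Lemma \ref{le1}, independent random variables with the resulting distribution $\mu$ form a counterexample to $(i)$.

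Sufficiency. Suppose that $(ii)$ holds, that $\alpha$ satisfies \eqref{ker}, and that the conditional distribution of $L_2$ given $L_1$ is symmetric. By Lemma \ref{le1}, equation \eqref{eq} holds with $\beta=\tilde\alpha$. The subgroups $B_n=\bigoplus_{p\le n}Y_p$ are finite of odd order, and they increase to $Y$. The endomorphisms $\beta$ and $I+\beta$ are surjective and map each $Y_p$ into itself. Hence they map each $B_n$ onto itself, and Lemma \ref{le2} applies to every $B_n$. It follows that $|\hat\mu_1|$ and $|\hat\mu_2|$ are both equal to the indicator of one subgroup $H\subset Y$, and that $\beta(H)=H$. Put $K=A(X,H)$. Then $\alpha(K)=K$, and \eqref{idem} gives $\mu_j=m_K*E_{x_j}$ for some $x_j\in X$, $j=1,2$.
\end{proof}

\begin{remark}\label{r1}
Let us compare this proof with earlier work.

Lemma \ref{le1} is \cite[Lemma 16.1]{Book1}, and the restriction to the subgroups $B_n$ follows \cite{Main}. For finite $X$ and $B=Y$, Lemma \ref{le2} is equivalent to the theorem of \cite{Fin}. Identities \eqref{s1} and \eqref{s2} occur in \cite[Lemma 7]{Dis}, where they serve to compare two distributions already known to be Haar distributions; the last paragraph of the proof of Lemma \ref{le2} is close to that argument. The step that we have not seen elsewhere is to sum these identities and apply \eqref{avg}. It shows that the distributions are shifts of Haar distributions, without any assumption on $I-\alpha$.

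The shift $\theta$ on a sum of cyclic groups and the use of a mixture of two Haar distributions come from \cite[Lemma 2.5]{Main}, where the adjoint automorphism is $\theta-I$ and $p$ is odd. Taking $2\theta-I$, and using only surjectivity and local nilpotence, lets one verification cover all primes and also the $p$-adic integers treated in \cite{Pad}.

Lemma \ref{le4} does the work of \cite[Lemma 13.24]{Book1}, and we claim no novelty for the existence of the summand. Step 1 of its proof is a classical fact due to Kulikov (see \cite[\S 27]{Fu}). Step 3 is modelled on Veech's proof \cite{Ve} of Sobczyk's theorem that $c_0$ is complemented in every separable Banach space containing it. There, too, compactness is used to correct a sequence of coordinate functionals so that it tends to zero pointwise.
\end{remark}

\end{document}
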